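# Eigen expansions beyond the perturbative range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be IID elements of a Hilbert space. First order expansions of the empirical eigenvalues $\widehat\lambda_j$ are known when the sampling error is small compared with the spectral gap. For polynomially decaying eigenvalues this means $j\ll\sqrt n$. We establish expansions on the other side of this barrier, up to $j=n^{1-\mathfrak a}$. After a deterministic shift, $\widehat\lambda_j$ is again a sample mean, with a remainder that exceeds the eigenvalue spacing by at most a factor $n^\varepsilon$. The eigenfunction $\widehat e_j$, in contrast, is asymptotically orthogonal to every fixed direction. The scores may be dependent, subject only to moment conditions on marginals of dimension one and two. The main tool is an anisotropic local law on the optimal scale that requires no concentration of quadratic forms. It also holds in the bulk of sample covariance matrices whose dimension is proportional to $n$.

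## 1 Introduction

Principal component analysis summarizes a sample through the spectrum of its covariance operator. For functional data one often retains many components, so it matters how far into the spectrum their behaviour is understood. Let $X$ be a centered random element of a real separable Hilbert space $\mathbb H$ with $\mathbb E\|X\|^2<\infty$, let $X_1,\dots,X_n$ be independent copies, and put
$$\Sigma=\mathbb E[X\otimes X],\qquad \widehat\Sigma=\frac1n\sum_{k=1}^nX_k\otimes X_k .$$
Denote the decreasingly ordered eigenvalues by $\lambda_j,\widehat\lambda_j$ and the eigenfunctions by $e_j,\widehat e_j$. The scores $\xi_j(X)=\lambda_j^{-1/2}\langle X,e_j\rangle$ are uncorrelated, but in general dependent. The classical expansion reads
$$\frac{\widehat\lambda_j}{\lambda_j}-1=\frac1n\sum_{k=1}^n\big(\xi_j(X_k)^2-1\big)+o_P(n^{-1/2}).\tag{1.1}$$
For fixed $j$ it goes back to [2], [10], and growing indices were treated in [13]. Jirak [14] proved it under a nearly optimal gap condition, without assuming independent scores, and deduced the limit law of the maximal relative deviation. For polynomial decay his range is $j\le n^{1/2-\mathfrak a}$.

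Perturbation theory cannot go much further. The relative gap at $\lambda_j$ is of order $1/j$, and the relative size of the perturbation is $n^{-1/2}$. For $j\gg\sqrt n$ the eigenfunctions are no longer consistent (cf. [19]). This leaves almost all of the $n$ empirical eigenvalues without an expansion.

We show that linearity returns beyond the barrier. There are deterministic locations $\gamma_j$ and centered functions $\phi_j$ with bounded moments such that
$$\frac{\widehat\lambda_j}{\gamma_j}-1=\frac1n\sum_{k=1}^n\phi_j(X_k)+O_P\Big(\frac{n^{\varepsilon}}j\Big),\qquad n^{1/2+\mathfrak a}\le j\le n^{1-\mathfrak a}.\tag{1.2}$$
This holds outside a deterministic set of indices of vanishing density, and that set is empty for independent scores and their scale mixtures. The remainder is $o(n^{-1/2})$ and decreases as $j$ grows. We obtain (1.2) from a theorem for arbitrary $\Sigma$ in which no spectral gap appears. As an application, we extend the Gaussian approximation of the maximal deviation to these indices.

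Section 2 contains the general results and a comparison with the literature. Section 3 treats polynomial decay, and Section 4 the maximal deviation. The proofs occupy Sections 5 to 7.

## 2 Notation and main asymptotic expansions

The law of $X$ may depend on $n$, and without loss of generality $\Sigma$ is injective. We write $\|\cdot\|_q$ for $L^q$-norms, $\|\cdot\|_{S_p}$ for Schatten norms and $\|\cdot\|$ for vector and operator norms. The inner product is extended *bilinearly* to complex vectors. For an operator $Q$ put $\widetilde Q=\Sigma^{1/2}Q\Sigma^{1/2}$. Throughout, $x=X/\sqrt n$ and $x_k=X_k/\sqrt n$.

The symbols $\lesssim,\gtrsim,\asymp$ denote inequalities up to constants, valid for large $n$. Between operators they refer to quadratic forms. An event holds *with overwhelming probability* (w.o.p.) if, for every $D$, its probability exceeds $1-n^{-D}$ for large $n$. We write $Y\prec y$ or $Y=O_\prec(y)$ if $|Y|\le n^\epsilon y$ w.o.p. for every $\epsilon>0$. Constants and thresholds for $n$ depend only on the fixed exponents and on the constants in the assumptions.

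**Assumption 2.1.** There are constants $C_q,c_0>0$ such that for all $u,v\in\mathbb H$

* **(A1)** $\|\langle X,u\rangle\|_q\le C_q\|\langle X,u\rangle\|_2$ for every $q\geq 2$,
* **(A2)** $\mathbb E[\langle X,u\rangle^2\langle X,v\rangle^2]\ge c_0\,\mathbb E[\langle X,u\rangle^2]\,\mathbb E[\langle X,v\rangle^2]$.

*Moment and non-degeneracy conditions*: Both conditions are invariant under linear maps. They hold for independent scores with bounded moments and $\inf_j\operatorname{Var}(\xi_j^2)>0$. Condition (A2) also holds whenever $P(|\langle X,u\rangle|< c\|\langle X,u\rangle\|_2)\le1/3$ for all $u$. Hence log-concave laws and vector-valued polynomials of bounded degree in Gaussian variables are covered (cf. [5]).

*Dependence of the scores*: The assumption is preserved under mixing laws with comparable covariances. An example is the stochastic volatility model $X(s)=\int_0^s\sigma\,dW$, where $\sigma$ is any process that is independent of the Brownian motion $W$ and bounded away from $0$ and $\infty$. In such models even $m^{-1}\sum_{j\le m}\xi_j^2$ need not concentrate.

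The Marchenko–Pastur equation does not describe the spectrum in this generality. It is replaced by the following equation.

**Lemma 2.2.** *For $\operatorname{Im}z>0$ there is exactly one bounded measurable function $t_z$ with $\operatorname{Im}t_z\le0$ and*
$$t_z=\frac1{1+g_z},\qquad g_z(x)=\langle x,M_zx\rangle,\qquad M_z=\big(n\,\mathbb E[t_z(x)\,x\otimes x]-z\big)^{-1}.\tag{2.1}$$
*It is holomorphic in $z$, and $|t_z|\le|z|/\operatorname{Im}z$.*

Introduce
$$\theta(z)=\frac1n\operatorname{tr}\operatorname{Im}\widetilde M_z,\qquad\beta(z)=\frac1n\|\operatorname{Im}\widetilde M_z\|_{S_2}^2,\qquad\varrho(z)=-\operatorname{Im}\mathbb E\,t_z(x).$$
For a real argument $E>0$, these functions are evaluated at $z=Ee^{i/n}$. The deterministic counting function and the effective dimension are
$$N(E)=\frac n\pi\int_E^\infty\varrho(s)\,\frac{ds}s,\qquad r(E)=\sum_k\frac{\lambda_k}{\lambda_k+E}.$$
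The function $N$ is finite, continuous and strictly decreasing. Define $\gamma_j$ by $N(\gamma_j)=j$ whenever a solution exists, and put
$$\phi_j(X)=\frac{\arg(1+g_z(x))-\mathbb E\arg(1+g_z(x))}{\varrho(z)},\qquad z=\gamma_je^{i/n}.$$

**Definition 2.3.** Let $0<\mathfrak a<1$ and $\delta>0$. A point $E>0$ is *$(\mathfrak a,\delta)$-regular* if one of the following holds.

* **(R1)** $r(E)\le n^{1-\mathfrak a}$, $\ n\theta(E)^2\ge n^{\mathfrak a}$ and $\beta(E)\ge n^{-\delta}$.
* **(R2)** $\dim\mathbb H\le n/\mathfrak a$, $\ \lambda_1\le E/\mathfrak a$ and $\theta(E)\ge\mathfrak a$.

Both conditions place $E$ in the bulk of the deterministic spectrum. Condition (R1) is dimension-free and will be verified in Section 3. Condition (R2) describes the proportional regime. At regular points $\varrho\asymp\theta$, so the relative spacing of the $\gamma_j$ is of order $1/(n\theta)$.

**Theorem 2.4.** *Grant Assumption 2.1 and fix $\mathfrak a,\varepsilon\in(0,1)$. For all sufficiently small $\delta>0$ the following holds. If $\gamma_j$ is $(\mathfrak a,\delta)$-regular, then $\|\phi_j\|_q\lesssim1$ for every $q$, and w.o.p.*
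$$\Big|\frac{\widehat\lambda_j}{\gamma_j}-1-\frac1n\sum_{k=1}^n\phi_j(X_k)\Big|\le\frac{n^\varepsilon}{n\theta(\gamma_j)}.$$

For $\varepsilon<\mathfrak a/2$ the remainder is $o(n^{-1/2})$. Hence $\widehat\lambda_j$ is asymptotically normal whenever $\operatorname{Var}\phi_j\gtrsim1$. Under (R1), $\phi_j$ is close in $L^2$ to $\langle X,\operatorname{Im}M_zX\rangle/\operatorname{tr}(\Sigma\operatorname{Im}M_z)-1$. This is the leading term of (1.1), with $e_j\otimes e_j$ replaced by $\operatorname{Im}M_z$. The next result concerns the resolvent and the eigenfunctions.

**Theorem 2.5.** *Grant Assumption 2.1 and fix $\mathfrak a,\varepsilon\in(0,1)$. For all sufficiently small $\delta>0$ and every deterministic unit vector $v\in\mathbb H$ the following holds.*

*(i) Let $E$ be $(\mathfrak a,\delta)$-regular, $\theta=\theta(E)$ and $z=Ee^{i\eta}$ with $n^\varepsilon/(n\theta)\le\eta\le n^{-\varepsilon}\theta$. Then w.o.p.*
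$$\big|\langle v,((\widehat\Sigma-z)^{-1}-M_z)v\rangle\big|\le\frac{n^{\varepsilon/4}}{\sqrt{n\theta\eta}}\,\langle v,\operatorname{Im}M_zv\rangle .$$

*(ii) If $\gamma_j$ is $(\mathfrak a,\delta)$-regular, then w.o.p. $\langle\widehat e_j,v\rangle^2\le n^\varepsilon/(n\theta(\gamma_j)^2)$.*

### 2.1 Previous results and comparison

*Perturbation theory*: The conditions of [14] were sharpened by Jirak and Wahl [15] in terms of the relative rank, and [3], [23] give recent expansions in this spirit. For single eigenvalues with polynomial decay, these methods stop at $\sqrt n$. The deviation inequalities of [21] for sub-Gaussian data reach further, but only at the order $j/n$, up to logarithms. We will see that this is the order of the bias.

*Local laws*: Optimal anisotropic laws were proved by Knowles and Yin [16] for linear images of independent coordinates. Fan, Ma, Paquette and Wang [12] and Ma and Misiakiewicz [18] replaced independence by the condition
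$$\langle X,QX\rangle-\operatorname{tr}\Sigma Q\prec\|Q\|_{S_2},\tag{2.2}$$
in dimension proportional to $n$. Elliptical laws can be treated by conditioning on the radii [11]. In infinite dimension, Cheng [6] assumes a Hanson–Wright inequality. For power laws he resolves the part $j\asymp n$ of the spectrum on scales $n^{-\delta}$, $\delta<1/17$.

Without (2.2), the usual rigidity around deterministic locations fails [12, Section 2.6]. Theorem 2.4 shows that in the bulk this failure consists of a single sample mean, and that rigidity holds on the optimal scale once it is subtracted. Theorem 2.5 shows that the anisotropic law and delocalization survive without (2.2). To our knowledge both statements are new, even for $\Sigma=I$.

*Limitations*: Unlike [14], we assume independent observations, and the window $j=n^{1/2+o(1)}$ is not treated. Unlike [12], [18], we need (A2) and do not treat spectral edges.

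### 2.2 Method of proof

Equation (2.1) is a form of the coherent potential approximation of solid state physics [22], and our formula for the counting function resembles Lloyd's [17]. We reveal the observations one at a time and represent the unrevealed ones by their mean field. The idea of such a martingale interpolation is taken from [7], [6] and from the method of characteristics [24].

Without (2.2), errors made early in the interpolation are amplified later. We therefore solve (2.1) anew, conditionally on the revealed data, each time the number of unrevealed observations has dropped by a small power of $n$. The errors of different scales then add up instead of multiplying.

This requires stability of a random equation on every scale. We adapt the polar decomposition and spectral gap argument of [1], with (A2) in the role of their flatness condition. It reduces stability to a bound on one scalar, $\operatorname{tr}\widetilde G^2$, where $G$ is the current resolvent. That bound comes from running the construction at two nearby parameter values and taking a difference quotient.

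## 3 Polynomially decaying eigenvalues

**Assumption 3.1.** Assumption 2.1 holds, and $\lambda_k-\lambda_{k+1}\asymp k^{-\alpha-1}$ for some $\alpha>1$ and all $k\in\mathbb N$.

The volatility model above is an example with $\alpha=2$ if $\mathbb E\sigma_s^2=1$. Put
$$\mathcal I_n=\{j:n^{1/2+\mathfrak a}\le j\le n^{1-\mathfrak a}\},\qquad w_j=j^2/n.$$

**Theorem 3.2.** *Grant Assumption 3.1 and fix $\mathfrak a,\varepsilon\in(0,1/4)$. For $j\in\mathcal I_n$ and large $n$, $\gamma_j$ exists and $|\gamma_j/\lambda_j-1|\lesssim(j/n)\log^2n$. There are $\kappa>0$ and deterministic sets $\mathcal E_n\subset\mathcal I_n$, with $|\mathcal E_n\cap[J,2J]|\lesssim n^{-\kappa}J$ for all $J$, such that for $j\in\mathcal I_n\setminus\mathcal E_n$, w.o.p.,*
$$\Big|\frac{\widehat\lambda_j}{\gamma_j}-1-\frac1n\sum_{k=1}^n\phi_j(X_k)\Big|\le\frac{n^\varepsilon}j.$$
*For the same $j$, any deterministic unit vector $v$ and $j/2\le k\le2j$, w.o.p.,*
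$$\langle\widehat e_j,v\rangle^2\le\frac{n^\varepsilon}{w_j},\qquad\langle\widehat e_j,e_k\rangle^2\le\frac{n^\varepsilon\,w_j}{(k-j)^2+w_j^2}.$$

The last bound sums over $k$ to $O(n^\varepsilon)$. Thus $\widehat e_j$ spreads over about $j^2/n$ population eigenfunctions. Cauchy profiles of this kind are known for deformed Wigner matrices, see [4] and also [9].

The expansion becomes explicit if quadratic forms obey a law of large numbers with a random limit. Suppose that for some $p\in(1,2]$, some random variable $Z$ and all bounded symmetric $Q$,
$$\big\|\langle X,QX\rangle-Z\operatorname{tr}\Sigma Q\big\|_2\lesssim\|\widetilde Q\|_{S_p}.\tag{3.1}$$
Then $Z=Z(X)$ is the $L^2$-limit of $m^{-1}\sum_{k\le m}\xi_k^2$. Independent scores satisfy (3.1) with $Z=1$ and $p=2$. Their scale mixtures satisfy it with a random $Z$.

**Theorem 3.3.** *Grant Assumption 3.1 and (3.1). Then $\mathcal E_n$ is empty for large $n$, and the following holds uniformly for $j\in\mathcal I_n$.*

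*(i) For some $\kappa'>0$, $\ \widehat\lambda_j/\gamma_j=n^{-1}\sum_{k=1}^nZ(X_k)+O_\prec(n^{-1/2-\kappa'})$.*

*(ii) If $Z=1$ and $p=2$, then $|\widehat\lambda_j/\gamma_j-1|\prec1/j$.*

*(iii) If $\lambda_k=k^{-\alpha}$, then*
$$\frac{\gamma_j}{\lambda_j}=1-\mathbb E[Z^2]\,\frac{\pi j}{\alpha n}\cot\frac\pi\alpha+o\Big(\frac jn\Big).$$

For $\alpha\neq2$, part (iii) shows that (1.1) is false throughout $\mathcal I_n$. Parts (i) and (ii) show that the dependence between the scores determines the order of the fluctuations, which it does not in (1.1).

## 4 Maximum deviation of empirical eigenvalues

Let $\mathcal J_n$ be a nonempty subset of $\{j\le n^{1/2-\mathfrak a}\}\cup(\mathcal I_n\setminus\mathcal E_n)$, where $\mathcal E_n$ corresponds to $\varepsilon=\mathfrak a/2$. For $j\le n^{1/2-\mathfrak a}$ we set $\gamma_j=\lambda_j$ and $\phi_j=\xi_j^2-1$ in this section. Let $\sigma_j^2=\operatorname{Var}\phi_j$, and let $(\zeta_j)$ be a centered Gaussian vector with the covariance of $(\phi_j/\sigma_j)$.

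**Corollary 4.1.** *Grant Assumption 3.1, and let $\min_{j\in\mathcal J_n}\sigma_j\gtrsim1$. Then for some $c>0$*
$$\sup_{y\in\mathbb R}\Big|P\Big(\sqrt n\max_{j\in\mathcal J_n}\frac{|\widehat\lambda_j-\gamma_j|}{\sigma_j\gamma_j}\le y\Big)-P\Big(\max_{j\in\mathcal J_n}|\zeta_j|\le y\Big)\Big|\lesssim n^{-c}.$$

Under (3.1) with $\operatorname{Var}Z\gtrsim1$, the variance condition holds on all of $\mathcal I_n$. Note that beyond $\sqrt n$ the statistic is centered at $\gamma_j$, so inference on $\lambda_j$ requires a bias correction.

## 5 Proofs of asymptotic expansions

From now on $x,y$ denote independent copies of $X/\sqrt n$ that are independent of the sample, or simply points of $\mathbb H$. The symbols $\mathbb E$, $\|\cdot\|_q$ and $L^2$ refer to these variables only, so $\|f\|_q$ is random if $f$ depends on the sample.

Put $\|u\|_\Sigma=\|\Sigma^{1/2}u\|$. A *positive form* is a function $\langle x,Qx\rangle$ with $Q\succeq0$ bounded. For $h\in L^2$ define $\mathcal S[h]$ and $V[h]$ by
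$$\mathcal S[h]=\mathbb E[h(x)\,x\otimes x]=n^{-1}\Sigma^{1/2}V[h]\Sigma^{1/2}.$$
We abbreviate
$$a=\operatorname{Im}g_z,\quad b=-\operatorname{Im}t_z=|t_z|^2a,\quad B=V[1-t_z],\quad\Theta=n^{-1}\|\widetilde M_z\|_{S_1},\quad\Lambda=n^\delta .$$
Thus $\theta=\mathbb Ea\le\Theta$ and $\varrho=\mathbb Eb$. We take $\delta$ small in terms of $\mathfrak a$. Constants in $\lesssim$ may depend on a moment index $q$, but not otherwise on $\delta$. We repeatedly use the Schur test: a symmetric nonnegative kernel $P$ with $Pf\le\kappa f$ for some positive $f$ has norm at most $\kappa$.

### 5.1 The deterministic equation

**Lemma 5.1.** *(i) $\|V[h]\|\lesssim\|h\|_2$.*

*(ii) $\|\langle x,Qx\rangle\|_q\lesssim n^{-1}\|\widetilde Q\|_{S_1}$ for symmetric $Q$. In particular, $\|f\|_q\lesssim\mathbb Ef$ for positive forms.*

*(iii) Let each of $f_1,f_2$ be a positive form or the constant $1$. If $P(\mathcal A^c)$ is below a small constant, then $\mathbb E[\mathbf 1_{\mathcal A}f_1f_2]\gtrsim\mathbb Ef_1\,\mathbb Ef_2$.*

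*Proof.* Part (i) follows from Hölder's inequality and (A1). For (ii) in finite dimension, diagonalize $\operatorname{Re}\widetilde Q$ and $\operatorname{Im}\widetilde Q$ and use the triangle inequality and (A1). The general case follows by projecting onto $e_1,\dots,e_m$ and applying Fatou's lemma. Positive forms are sums of squares of linear forms, so (A2) gives $\mathbb E[f_1f_2]\gtrsim\mathbb Ef_1\mathbb Ef_2$. By (ii), the event $\mathcal A^c$ contributes $O(P(\mathcal A^c)^{1/2}\mathbb Ef_1\mathbb Ef_2)$. ∎

*Proof of Lemma 2.2.* Let $\mathcal T$ be the set of $t\in L^2$ with $\operatorname{Im}t\le0$, $\operatorname{Im}(t/z)\le0$ and $|t|\le|z|/\operatorname{Im}z$. For $t\in\mathcal T$, both $M=(n\mathcal S[t]-z)^{-1}$ and $zM$ have nonnegative imaginary part. Hence $t\mapsto1/(1+\langle x,Mx\rangle)$ maps $\mathcal T$ into itself. As $x\otimes x$ is Bochner integrable, this map turns weakly convergent sequences into strongly convergent ones. Schauder's theorem yields a solution.

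Every solution satisfies the Ward identity
$$a(x)=n\,\mathbb E_y\big[b(y)|\langle x,My\rangle|^2\big]+\operatorname{Im}z\,\|Mx\|^2.\tag{5.1}$$
For fixed $z$ and $n$, both $a(x)$ and the last term are comparable to $\|x\|^2$. Two solutions obey
$$(g_1-g_2)(x)=n\,\mathbb E_y\big[(t_1t_2(g_1-g_2))(y)\,\langle x,M_1y\rangle\langle x,M_2y\rangle\big].$$
By Cauchy–Schwarz and (5.1), the right side is a strict contraction of $g_1-g_2$ in the norm $\sup|\cdot|/\sqrt{a_1a_2}$. Hence $g_1=g_2$. The same bound shows that the linearization of (2.1) in $g$ is a strict contraction in the norm $\sup|\cdot|/a$. Holomorphy follows from the implicit function theorem. ∎

Put $\mathcal R(E,\Delta)=\sum_k\lambda_k/(|\lambda_k-E|+\Delta E)$. For $\Delta\le1$ we have $\mathcal R(E,\Delta)\le2r(E)/\Delta$.

**Lemma 5.2.** *Let $z=Ee^{i\eta}$ with $1/n\le\eta\le1$. Suppose that either (a) $r(E)\le2n^{1-\mathfrak a}$, or (b) $\dim\mathbb H\le n/\mathfrak a$, $\lambda_1\le2E/\mathfrak a$ and $\theta(z)\ge\mathfrak a/2$. Then $\Theta\lesssim1$, $\|t_z\|_q\lesssim1$, and*
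$$\mathbb E[|t_z|^2f_1f_2]\asymp\mathbb Ef_1\,\mathbb Ef_2\tag{5.2}$$
*for $f_1,f_2$ as in Lemma 5.1. Moreover,*
$$V[b]\asymp\theta,\quad\varrho\asymp\theta,\quad\|B\|\lesssim\Theta,\quad\|\widetilde M\|+E\|M\|\lesssim\theta^{-1},\quad\|\widetilde M\|_{S_2}^2+E\|M\Sigma^{1/2}\|_{S_2}^2\lesssim n.$$
*In case (a), $n\Theta\lesssim\mathcal R(E,\Theta)$ and $\Theta\lesssim n^{-\mathfrak a/2}$.*

*Proof.* Write $t=t_z$ and $g=g_z$. Lemma 5.1(iii) applies to the event $\{|g|\le C\Theta\}$, on which $|t|\gtrsim(1+\Theta)^{-1}$. Hence $V[|t|]\gtrsim(1+\Theta)^{-1}$. By (5.1) and the Schur test with $f=|t|a$, the kernel $n|t(x)||t(y)||\langle x,My\rangle|^2$ has norm at most one. Testing it on the constant function gives $\mathbb E[|t|\|Mx\|_\Sigma^2]\lesssim1+\Theta$. Now sum the identity
$$z\|Mu\|^2=\langle\overline{Mu},n\mathcal S[t]Mu\rangle-\langle\overline{Mu},u\rangle\tag{5.3}$$
over $u=\Sigma^{1/2}e_k$. This yields
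$$E\|M\Sigma^{1/2}\|_{S_2}^2\lesssim n(1+\Theta).\tag{5.4}$$

Whenever $\Theta\lesssim1$, the same event gives the lower bound in (5.2), and thus $V[b]\gtrsim\theta$. The Ward identity then gives
$$\theta\|Mu\|_\Sigma^2\lesssim\langle\bar u,\operatorname{Im}Mu\rangle,\qquad\|\widetilde M\|\lesssim\theta^{-1},\qquad\|\widetilde M\|_{S_2}^2\lesssim n.\tag{5.5}$$

In case (b), (5.4) shows $(n\Theta)^2\le\dim\mathbb H\cdot\lambda_1\|M\Sigma^{1/2}\|_{S_2}^2\lesssim n^2(1+\Theta)$, so $\Theta\lesssim1$. By (5.5), $|g(x)|^2\lesssim\|\Sigma^{-1/2}x\|^2a(x)$. We have $|t|\le2$ if $|g|\le1/2$, and $|t|\le1/a$ always. Hence $|t|\lesssim1+\|\Sigma^{-1/2}x\|^2$, and $\|t\|_q\lesssim1$.

In case (a), assume first that $\Theta\le n^{-\mathfrak a/4}$. Then $|g|\le1/2$ outside an event of probability $O(n^{-D})$, for any $D$, and $|t|\le2n$ everywhere. So $\|t\|_q\lesssim1$, and $1-t=tg$ gives $\|B\|\le C'\Theta$. Equation (2.1) can be written as
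$$\widetilde M=\Sigma(\Sigma-z)^{-1}(1+B\widetilde M).\tag{5.6}$$
Let $P$ project onto the $e_k$ with $|\lambda_k-z|\le2C'\Theta\lambda_k$. Its rank is $O(\Theta\mathcal R(E,\Theta))$. Bounding $P\widetilde M$ by (5.5) and $(1-P)\widetilde M$ by (5.6), we get
$$n\Theta\le C\sqrt{n\Theta\,\mathcal R(E,\Theta)}+C\mathcal R(E,\Theta)+n\Theta/2 .$$
Hence $n\Theta\lesssim\mathcal R(E,\Theta)\lesssim r(E)/\Theta$, so that $\Theta\lesssim n^{-\mathfrak a/2}$. For fixed $\eta$, $\Theta$ is continuous in $E$ and vanishes at infinity, while $r$ decreases. A continuity argument therefore removes the initial assumption.

In both cases the upper bound in (5.2) follows from Hölder's inequality. The bound on $E\|M\|$ follows from (5.3) and (5.5). The remaining claims are immediate. ∎

### 5.2 Stability

**Lemma 5.3.** *Let $z$ be as in Lemma 5.2, $0\le m\le n$, and let $\epsilon>0$ be below a small constant. Let $G=(H_0-i\Gamma)^{-1}$, where $H_0,\Gamma$ are bounded, real and symmetric, and $\Gamma$ is positive and invertible. With $g(x)=\langle x,Gx\rangle$, suppose that*
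$$\Gamma\succeq(1-\epsilon)\,m\,\mathcal S[|t_z|^2\operatorname{Im}g].\tag{5.7}$$
*Let $\mathcal K$ be the operator on $L^2$ with kernel $m\langle x,Gy\rangle^2$. Then either $\|(1-t_z^2\mathcal K)^{-1}\|\lesssim1/\epsilon$, or there are $\chi\in\mathbb R$ and a positive form $f$ with $\mathbb Ef=1$ such that*
$$\frac m{n^2}\|\widetilde G\|_{S_2}^2\gtrsim1,\qquad\frac m{n^2}\|\operatorname{Im}(e^{i\chi}\widetilde G)\|_{S_2}^2\lesssim\sqrt\epsilon,\qquad\big\||t_z|^2f\operatorname{Im}(e^{i\chi}(1+g_z))\big\|_2\lesssim\sqrt\epsilon.\tag{5.8}$$

*Proof.* We may assume $m\ge1$. Write $t=t_z$, $\omega=t/|t|$ and $(f_1,f_2)=\mathbb E\bar f_1f_2$. Put
$$H=\Gamma^{-1/2}H_0\Gamma^{-1/2},\qquad Y=(H^2+1)^{-1/4}\Gamma^{-1/2},\qquad U=(H+i)(H^2+1)^{-1/2}.$$
Then $Y$ is real, $U$ is unitary and $G=Y^*UY$. The operator $G^\circ=Y^*Y$ satisfies $G^\circ\Gamma G^\circ=G^*\Gamma G=\operatorname{Im}G$. By (5.7) and the Schur test with $|t|\operatorname{Im}g$, both kernels
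$$P_1=m|t(x)||t(y)||\langle x,Gy\rangle|^2,\qquad P_2=m|t(x)||t(y)|\langle x,G^\circ y\rangle^2$$
have norm at most $(1-\epsilon)^{-1}$.

*Step 1: symmetrization.* Testing $P_1$ on $|t|$ and using (5.2) gives $m\mathbb E|\langle x,Gy\rangle|^2\lesssim1$. Applying Lemma 5.1(ii) in each variable, we see that all moments of the kernel of $\mathcal K$ are bounded. So $t\mathcal K$, $t^2\mathcal K$ and $t^2\mathcal Kt$ have bounded Hilbert–Schmidt norm. Now
$$(1-t^2\mathcal K)^{-1}=1+t^2\mathcal K+t^2\mathcal Kt\,(1-t\mathcal Kt)^{-1}t\mathcal K .$$
By the Fredholm alternative, the first conclusion holds unless $\|h-t\mathcal Kth\|_2\le\epsilon$ for some unit vector $h$. Fix such an $h$.

*Step 2: spectral gap of $P_2$.* Define a map from $L^2$ to the Hilbert–Schmidt operators by $Jf=\sqrt m\,\mathbb E[|t|f\,Yx\otimes Yx]$, and let $\mathcal UQ=UQU$. Then $\mathcal U$ is unitary and
$$P_2=J^*J,\qquad|t|\mathcal K|t|=J^*\mathcal UJ.$$
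Let $\kappa=\|P_2\|$, with unit eigenfunction $f_*\ge0$. By (5.2), the kernel of $P_2^2$ is pointwise comparable to $p(x)p(y)$, where $p(x)=|t(x)|\,m\|G^\circ x\|_\Sigma^2/n$. It follows that $f_*\asymp p/\|p\|_2$ and $\kappa\asymp\|p\|_2$. In particular $f_*\asymp|t|f$ for a positive form $f$ with $\mathbb Ef=1$.

For small $c>0$, the kernel $P_2^2-c\kappa^2f_*\otimes f_*$ is therefore nonnegative. By the Schur test its norm is at most $(1-c)\kappa^2$. Hence $P_2\le\sqrt{1-c}\,\kappa$ on the orthogonal complement of $f_*$.

*Step 3: the near-equality case.* We have
$$1-\epsilon\le\operatorname{Re}(\bar\omega h,J^*\mathcal UJ\omega h)\le\|J\bar\omega h\|_{S_2}\|J\omega h\|_{S_2}.$$
Since $\kappa\le(1-\epsilon)^{-1}$, Step 2 gives unimodular constants $c_1,c_2$ with
$$\|\omega h-c_1f_*\|_2+\|\bar\omega h-c_2f_*\|_2\lesssim\sqrt\epsilon.$$
Put $e^{2i\chi}=c_1\bar c_2$. Then $\|(\omega^2-e^{2i\chi})f_*\|_2\lesssim\sqrt\epsilon$. This is the third claim in (5.8), because $|\omega^2-e^{2i\chi}|=2|t||\operatorname{Im}(e^{i\chi}(1+g_z))|$. Moreover, with $R=\langle x,Gy\rangle$,
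$$1-C\sqrt\epsilon\le\operatorname{Re}\,e^{2i\chi}(f_*,|t|\mathcal K|t|f_*)=(f_*,P_1f_*)-2m\,\mathbb E\big[(|t|f_*)(x)(|t|f_*)(y)(\operatorname{Im}e^{i\chi}R)^2\big].$$
Here $(f_*,P_1f_*)\le(1-\epsilon)^{-1}$, and $V[|t|f_*]\asymp1$ by (5.2). The first two claims follow. ∎

Now fix a regular point $E_0$, and put
$$z_0=E_0e^{i/n},\qquad\mathcal D=\{z_0e^u:|u|\le\Lambda^{-3}\theta(z_0),\ \operatorname{Im}u\ge0\}.$$

**Lemma 5.4.** *For $z\in\mathcal D$, Lemma 5.2 applies and $1/2\le\theta(z)/\theta(z_0)\le2$. With $\mathcal K$ formed from $m=n$ and $G=M_z$,*
$$\|(1-t_z^2\mathcal K)^{-1}\|+\|z\partial_zg_z\|_q+\|z\partial_zt_z\|_q\lesssim\Lambda^2.$$

*Proof.* We have $\beta(z_0)\ge\Lambda^{-1}$ also under (R2), since $\beta\ge n\theta^2/\dim\mathbb H$. Suppose that $z\in\mathcal D$ satisfies $\theta(z)/\theta(z_0)\in[1/2,2]$ and $\beta(z)\ge\Lambda^{-1}/2$. Then Lemma 5.2 applies, and (5.7) holds for every $\epsilon$.

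If (5.8) held, its third part and Lemma 5.1(ii) would give
$$|\sin\chi|\lesssim\sqrt\epsilon+n^{-1}\|\operatorname{Im}(e^{i\chi}\widetilde M)\|_{S_1}.$$
The last term is $O(n^{-\mathfrak a/2})$ under (R1). Under (R2) it is $O(\epsilon^{1/4})$, by Cauchy–Schwarz and the second part of (5.8). Since $\operatorname{Im}(e^{i\chi}\widetilde M)=\cos\chi\operatorname{Im}\widetilde M+\sin\chi\operatorname{Re}\widetilde M$, we would get $\sqrt\beta\lesssim\epsilon^{1/4}+n^{-\mathfrak a/2}$. This is false for $\epsilon=c\Lambda^{-2}$, which proves the bound on the inverse.

Differentiating (2.1), we find that $h=z\partial_zt_z-t_z$ satisfies
$$(1-t_z^2\mathcal K)h=-t_z^2,\qquad z\partial_z\widetilde M=-\widetilde MV[h]\widetilde M-\widetilde M .$$
Thus $\|z\partial_z\widetilde M\|_{S_1}\lesssim\Lambda^2n$ and $\|z\partial_z\widetilde M\|_{S_2}\lesssim\Lambda^2\sqrt n/\theta$. The first bound gives the claims on the derivatives. Along a segment in $u$ of length at most $\Lambda^{-3}\theta(z_0)$, the quantities $\theta/\theta(z_0)$ and $\sqrt\beta$ therefore change by $O(\Lambda^{-1})$. By continuity, our supposition holds on all of $\mathcal D$. ∎

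### 5.3 Revealing the sample

Consider the convex set of symmetric trace class operators $W$ with $\operatorname{Im}W\preceq0$. On it, let $\ell_z(W)=\log\det(1-W/z)$ be the continuous branch with $\ell_z(0)=0$. Its differential is $\operatorname{tr}((W-z)^{-1}dW)$. Put
$$\Phi(z)=\ell_z(n\mathcal S[t_z])+n\,\mathbb E[\log(1+g_z)-t_zg_z].$$
When we differentiate, the terms containing $\partial_zt_z$ and $\partial_zg_z$ cancel. Since $\Phi$ vanishes at infinity along rays,
$$z\Phi'(z)=-n\mathbb E[t_zg_z]=-n(1-\mathbb Et_z),\qquad\operatorname{Im}\Phi(Ee^{i/n})=\pi N(E).\tag{5.9}$$
The following proposition is the core of the paper.

**Proposition 5.5.** *There is a constant $C_1$, independent of $\delta$, with the following property. Let $z=Ee^{i\eta}\in\mathcal D$, $\theta=\theta(z)$ and $\Lambda^{2C_1+8}/(n\theta)\le\eta\le\Lambda^{-6}\theta$. Then, for deterministic $v\in\mathbb H$,*
$$\big|\langle v,((\widehat\Sigma-z)^{-1}-M_z)v\rangle\big|\prec\Lambda^{C_1}(n\theta\eta)^{-1/2}a(v),\tag{5.10}$$
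$$\ell_z(\widehat\Sigma)=\Phi(z)+\sum_{k=1}^n\big(\log(1+g_z(x_k))-\mathbb E\log(1+g_z)\big)+O_\prec(\Lambda^{2C_1}).\tag{5.11}$$

We prepare the proof with three lemmas. By scaling, assume $E=1$ and $a(v)=\theta$. Put
$$\|f\|_q^*=\|f\|_q+|f(v)|,\qquad L=\Lambda^6,\qquad\bar k=k+n\eta/\theta .$$
The lower bound on $\eta$ means that
$$\Lambda^{C_1}\bar k^{-1/2}\le\Lambda^{-4}\theta\quad\text{for all }k\ge0.\tag{5.12}$$
The index $k$ counts the unrevealed observations and runs from $n$ down to $0$. Let $\mathcal F_k=\sigma(x_l:l>k)$ and $A_k=\sum_{l>k}x_l\otimes x_l$. For $t\in L^2$ and $s\ge0$ define
$$G(k,t,s)=(A_k+k\mathcal S[t]-is\Sigma-z)^{-1},$$
and let $g(y)=\langle y,Gy\rangle$ be its quadratic form. The parameter $s$ serves only to form a difference quotient. For a small constant $c'>0$, call $(k,t,s)$ *admissible* if

1. $k>n/2$ or $1+A_k\succeq c'\Sigma$,
2. $\|t-t_z\|_2\le\Lambda^{-3}\theta$,
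3. $\|g-g_z\|_8^*\le\Lambda^{-3}\theta$.

Condition 2 gives $V[-\operatorname{Im}t]\asymp\theta$, so $G$ exists.

Condition 1 holds w.o.p. for all $k$. Under (R2) this is trivial. Under (R1) we use Bernstein's inequality in the form of [20]. For independent centered self-adjoint Hilbert–Schmidt operators $Y_l$ with $\|Y_l\|\le U$ and $\|\sum\mathbb EY_l^2\|\le\sigma^2$, and for $u\ge\sigma+U$, it states that
$$P\Big(\Big\|\sum Y_l\Big\|>u\Big)\le C\Big(1+\sigma^{-2}\operatorname{tr}\sum\mathbb EY_l^2\Big)\exp\Big(-\frac{u^2/2}{\sigma^2+uU/3}\Big).$$
Let $y_l=(\Sigma+1)^{-1/2}x_l$, and apply this to the centered versions of $y_l\otimes y_l\mathbf 1\{\|y_l\|^2\le n^{-\mathfrak a/2}\}$, $l>n/2$. We may take $U=\sigma^2=n^{-\mathfrak a/2}$, and the prefactor is $O(n)$. Truncation only decreases $A_k$, and by Lemma 5.1(i) it changes the mean by a factor $1-o(1)$. So w.o.p. $A_k\succeq\Sigma/3-(\Sigma+1)/12$ for all $k\le n/2$, as required.

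**Lemma 5.6.** *Let $(k,t,s)$ be admissible, and put $\nu(y)=\|Gy\|_\Sigma^2/n$. Then $\|\widetilde G\|\lesssim n/(\bar k\theta)$ and $\|\nu\|_q^*\lesssim1/\bar k$.*

*Proof.* Write $G=(W-z)^{-1}$. For complex $u$,
$$\operatorname{Im}\big(e^{i\eta/2}\langle\bar u,Gu\rangle\big)=\big\langle\overline{Gu},\big(\sin\tfrac\eta2\,(1+\operatorname{Re}W)-\cos\tfrac\eta2\operatorname{Im}W\big)Gu\big\rangle .$$
The operator in the middle dominates $\sin\frac\eta2\,(1+A_k)+(c\theta-C\eta)\frac kn\Sigma$. By condition 1 and $\eta\le\theta/L$, this is $\gtrsim(\bar k\theta/n)\Sigma$. The bound on $\widetilde G$ follows. The same identity for $M_z$, compared with (5.1), shows $\operatorname{Im}(e^{i\eta/2}g_z)\lesssim a$. Hence $\bar k\theta\,\nu\lesssim a+|g-g_z|$ pointwise, and $\mathbb E\nu+\nu(v)\lesssim1/\bar k$. Since $\nu$ is a positive form, Lemma 5.1(ii) finishes the proof. ∎

If $\|V\|\le c\bar k\theta/n$, then $G_V=(G^{-1}+\Sigma^{1/2}V\Sigma^{1/2})^{-1}$ and its form $g_V$ satisfy
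$$\Sigma^{1/2}G_V=(1+\widetilde GV)^{-1}\Sigma^{1/2}G,\qquad g_V(y)=g(y)-\langle\Sigma^{1/2}Gy,V(1+\widetilde GV)^{-1}\Sigma^{1/2}Gy\rangle.\tag{5.13}$$

Next we truncate the map $g\mapsto1/(1+g)$. Let $\hat u$ be the projection of $u\in\mathbb C$ onto the disc of radius $1/2$, and put $\psi(u)=\hat u^2/(1+\hat u)$. Define
$$F(g)=t_z\,(1-u+\psi(u)),\qquad u=t_z(g-g_z).$$
Then $F(g)=1/(1+g)$ wherever $|u|\le1/2$. Also $|\psi(u)-\psi(u')|\lesssim(|\hat u|+|\hat u'|)|u-u'|$, and hence
$$\|F(g)-F(g')\|_2\lesssim\|g-g'\|_4.\tag{5.14}$$

**Lemma 5.7.** *Let $(m,t,s)$ be admissible, and suppose that the corresponding $\mathcal K$ satisfies $\|(1-t_z^2\mathcal K)^{-1}\|\le K\lesssim\Lambda^2$. Let $g^h$ be the form of $G(m,t+h,s)$. If $2K\|d\|_2\le\Lambda^{-3}\theta$, then the equation*
$$h=d+F(g^h)-F(g^0)$$
*has a solution with $\|h\|_2\le2K\|d\|_2$ and $\|g^h-g^0\|_q^*\lesssim\|h\|_2$.*

*Proof.* Let $\|h\|_2,\|h'\|_2\le\Lambda^{-3}\theta$, and use (5.13) with $V=(m/n)V[h]$. By Lemma 5.6, $\|\widetilde GV\|\lesssim\Lambda^{-3}$, and therefore
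$$\|g^h-g^{h'}\|_q^*\lesssim\|h-h'\|_2,\qquad\|g^h-g^{h'}+\mathcal K(h-h')\|_q\lesssim\Lambda^{-3}\|h-h'\|_2.\tag{5.15}$$
In particular $\|g^h-g_z\|_8\lesssim\Lambda^{-3}$. By Hölder's inequality, the term $t_z\psi(u)$ in $F(g^h)$ is Lipschitz in $h\in L^2$ with constant $O(\Lambda^{-3})$. So
$$F(g^h)-F(g^0)=t_z^2\mathcal Kh+\mathcal Q(h),$$
where $\mathcal Q(0)=0$ and $\mathcal Q$ has Lipschitz constant $O(\Lambda^{-3})$. The map $h\mapsto(1-t_z^2\mathcal K)^{-1}(d+\mathcal Q(h))$ is then a contraction of the ball of radius $2K\|d\|_2$. ∎

The solution is a limit of iterates, so it is measurable in the data.

**Lemma 5.8.** *Let $m,s$ be deterministic, let $t$ be $\mathcal F_m$-measurable, and let $g_k$ be the form of $G_k=G(k,t,s)$. Suppose that w.o.p. $(m,t,s)$ is admissible and $t=F(g_m)$, and that $\|g_m-g_z\|_q^*\prec\Lambda^{-4}\theta$ for all $q$. Then for $\lfloor m/L\rfloor\le k\le m$, the triple $(k,t,s)$ is admissible w.o.p., and for all $q$*
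$$\|g_k-g_m\|_q^*\prec\Lambda^{C_1}\bar k^{-1/2}.$$

*Proof.* Fix $D$. It suffices to treat $q\ge8$ so large that $\Lambda^{-q}\le n^{-D-5}$. Stop at $m$ if $t\ne F(g_m)$. Otherwise stop at the first, that is the largest, $k\le m$ at which admissibility fails or $\|g_k-g_z\|_q^*>\Lambda^{-3}\theta$. Consider a step $k\to k-1$ before the stop, and let $\nu_k$ be as in Lemma 5.6.

Put $\check G_k=(G_k^{-1}-\mathcal S[t])^{-1}$, with form $\check g_k$. This is (5.13) with $V=-V[t]/n$, for which $\|\widetilde G_kV\|\lesssim1/(\bar k\theta)\le\bar k^{-1/2}$. Consequently $\|\check G_ky\|_\Sigma^2\lesssim n\nu_k(y)$, $|\check g_k-g_k|\lesssim\nu_k$, and
$$\check g_k(y)-g_k(y)=\mathbb E_x[t(x)\langle x,\check G_ky\rangle^2]+O(\bar k^{-1/2}\nu_k(y)).$$

Let $u_k=t_z(\check g_k-g_z)$ and $\tau_k=F(\check g_k)\mathbf 1\{|u_k|\le1/2\}$, so that $|\tau_k|\le2|t_z|$. We have $\|u_k\|_{q/2}\lesssim\Lambda^{-3}$. Hence $\{|u_k|>1/2\}$ has conditional probability at most $n^{-D-5}$ given $\mathcal F_k$. As $\|F(\check g_k)\|_4\lesssim1$, (5.14) gives
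$$\|t-\tau_k\|_2\lesssim\|g_k-g_m\|_4+\bar k^{-1/2}.$$

Outside an event of probability $n^{-D-4}$, we have $|u_k(x_k)|\le1/2$ at all steps before the stop. The Sherman–Morrison formula then reads $g_{k-1}(y)=\check g_k(y)-\tau_k(x_k)\langle x_k,\check G_ky\rangle^2$. By Lemma 5.1(i),
$$g_{k-1}(y)-g_k(y)=\mathcal M_k(y)+O\big((\|g_k-g_m\|_4+\bar k^{-1/2})\,\nu_k(y)\big),$$
where
$$\mathcal M_k(y)=\mathbb E_x[\tau_k(x)\langle x,\check G_ky\rangle^2]-\tau_k(x_k)\langle x_k,\check G_ky\rangle^2.$$

Set $\mathcal M_k=0$ from the stop on. These are martingale differences, and by (A1) their conditional $p$-th moments are $O(\nu_k(y)^p)$ for every $p$. Apply Burkholder's inequality once with $y=v$ and once on the product space that includes $y$. Since $\sum_{l>k}\bar l^{-2}\le1/\bar k$, Lemma 5.6 and Markov's inequality give $\|\sum_{k<l\le m}\mathcal M_l\|_p^*\prec\bar k^{-1/2}$ for every $p$. Thus, w.o.p. on the above event, up to and including the stop,
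$$\|g_k-g_m\|_p^*\le\Lambda\bar k^{-1/2}+C(p)\sum_{k<l\le m}\frac{\|g_l-g_m\|_4}{\bar l},\qquad p\in\{4,q\}.\tag{5.16}$$
The constant $C(4)$ depends neither on $q$ nor on $\delta$. We define $C_1=1+6C(4)$.

Since $\bar m/\bar k\le L$, Gronwall's lemma gives
$$\|g_k-g_m\|_4\le\Lambda L^{C(4)}\bar k^{-1/2}=\Lambda^{C_1}\bar k^{-1/2}.$$
Inserting this into (5.16) with $p=q$ yields $\|g_k-g_m\|_q^*\lesssim\Lambda^{C_1}\bar k^{-1/2}$. By (5.12), and because condition 1 holds w.o.p., the probability of a stop at some $k\ge\lfloor m/L\rfloor$ is at most $n^{-D}$. ∎

*Proof of Proposition 5.5.* Let $m_0=n$ and $m_{l+1}=\lfloor m_l/L\rfloor$. This sequence reaches $0$ at some $l_*\le1+1/\delta$. We prove the following claim by induction on $l$.

> For every deterministic $s\in[0,2(l_*-l)\theta/L]$ there is an $\mathcal F_{m_l}$-measurable $t$ such that w.o.p. $(m_l,t,s)$ is admissible and $t=F(g)$, and for all $q$
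> $$\|g-g_z\|_q^*\prec\Lambda^2s+\Lambda^{C_1}\bar m_l^{-1/2}.\tag{5.17}$$

The right side of (5.17) is $\prec\Lambda^{-4}\theta$. In view of (5.14), admissibility therefore follows from the other assertions. On the exceptional events we put $t=t_z$.

*The case $l=0$.* By Lemma 5.4, we can apply Lemma 5.7 to $(n,t_z,0)$ with the constant function $d=-is$. Put $t=t_z+h+is$. Since $n\mathcal S[1]=\Sigma$, we have $G(n,t,s)=G(n,t_z+h,0)$. Hence $t=F(g)$, and (5.17) holds.

*The step $l\to l+1$.* Let $m=m_{l+1}$, let $s$ be in the range for $l+1$, and put $\sigma=\Lambda^{-1}\bar m\theta/n\le2\theta/L$. The claim for $l$ provides functions $t$ and $t'$ for the values $s$ and $s+\sigma$. By Lemma 5.8, w.o.p. both $(m,t,s)$ and $(m,t',s+\sigma)$ are admissible. Let $G$ be the resolvent of the first triple, and let $g,g'$ be the two forms.

They are related by (5.13) with $V=-i\sigma+(m/n)V[t'-t]$. The second summand has norm $O(\Lambda^{-2}\sigma)$, and $\|\widetilde GV\|\lesssim\Lambda^{-1}$. So $V(1+\widetilde GV)^{-1}=-i\sigma+O(\Lambda^{-1}\sigma)$, and averaging over $y$ gives
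$$\mathbb E[g'-g]=\frac{i\sigma}n\operatorname{tr}\widetilde G^2+O(\Lambda^{-2}\theta).$$
By admissibility the left side is $O(\Lambda^{-3}\theta)$. We conclude that
$$\frac m{n^2}\big|\operatorname{tr}\widetilde G^2\big|\lesssim\Lambda^{-1}.\tag{5.18}$$

Both $-\operatorname{Im}t$ and $|t_z|^2\operatorname{Im}g$ are within $O(\Lambda^{-3}\theta)$ of $b$ in $L^2$, and $V[b]\asymp\theta$. Hence (5.7) holds for any constant $\epsilon$. For every $\chi$,
$$\operatorname{Re}\big(e^{2i\chi}\operatorname{tr}\widetilde G^2\big)=\|\widetilde G\|_{S_2}^2-2\|\operatorname{Im}(e^{i\chi}\widetilde G)\|_{S_2}^2.$$
If $\epsilon$ is small, (5.18) therefore rules out (5.8). Lemma 5.3 gives $\|(1-t_z^2\mathcal K)^{-1}\|\lesssim1$.

Now apply Lemma 5.7 to $(m,t,s)$ with $d=F(g)-t$. By (5.14) and Lemma 5.8, $\|d\|_2\prec\Lambda^{C_1}\bar m^{-1/2}$. We obtain $h$ with
$$t+h=F(g^h),\qquad\|h\|_2+\|g^h-g\|_q^*\prec\Lambda^{C_1}\bar m^{-1/2}.\tag{5.19}$$
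Adding this error and that of Lemma 5.8 to (5.17) completes the induction. For $l=l_*$ and $s=0$ we have $G=(\widehat\Sigma-z)^{-1}$, and (5.17) is (5.10).

*Proof of (5.11).* Follow the construction for $s=0$, and consider
$$\Psi(k,t)=\ell_z(A_k+k\mathcal S[t])+k\,\mathbb E[\log(1+g_z)-tg_z].$$
It starts at $\Phi(z)$ and ends at $\ell_z(\widehat\Sigma)$. Along the way, $\|t-t_z\|_2$, $\|g_k-g_z\|_q$, $\|u_k\|_q$ and $|u_k(x_k)|$ are all $\prec\Lambda^{C_1}\bar k^{-1/2}$.

Replacing $t$ by $t+h$ at $k=m$ changes $\Psi$ by
$$m\int_0^1\mathbb E[h\,(g^{\rho h}-g_z)]\,d\rho\prec\Lambda^{2C_1},$$
by (5.15) and (5.19). This happens at most $l_*$ times.

In a step $k\to k-1$, removing $\mathcal S[t]$ changes $\ell_z$ by $-\mathbb E[t\check g_k]+O(1/\bar k)$, by (5.13). Adding $x_k\otimes x_k$ changes it by
$$\log(1+\check g_k(x_k))=\log(1+g_z(x_k))+\log(1+u_k(x_k)).$$
The branches agree, because the first two arguments lie in $[0,\pi]$ and $|u_k(x_k)|\le1/2$. Moreover $\mathbb E[t(\check g_k-g_z)]=\mathbb Eu_k+O_\prec(\Lambda^{2C_1}/\bar k)$. Altogether,
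$$\Psi(k-1,t)-\Psi(k,t)=\big(\log(1+g_z(x_k))-\mathbb E\log(1+g_z)\big)+\big(u_k(x_k)-\mathbb Eu_k\big)+O_\prec(\Lambda^{2C_1}/\bar k).$$
The second bracket is a martingale difference. Restrict it to the $\mathcal F_k$-measurable event $\|u_k\|_q\le n^\epsilon\Lambda^{C_1}\bar k^{-1/2}$ and apply Burkholder's inequality. Since $\sum_k1/\bar k\lesssim\log n$, these brackets sum to $O_\prec(\Lambda^{C_1})$, and (5.11) follows. ∎

### 5.4 Proofs of Theorems 2.4 and 2.5

*Proof of Theorem 2.4.* Take $E_0=\gamma_j$, and evaluate $\theta$ and $\varrho$ at $z_0$. Under (R2), $\phi_j$ is bounded. Under (R1), $\arg(1+g_{z_0})\lesssim a$ on $\{|g_{z_0}|\le1/2\}$, and the complement has probability $O(n^{-D})$ for every $D$. In both cases $\|\phi_j\|_q\lesssim1$. Hence $\bar\phi=n^{-1}\sum_k\phi_j(X_k)$ satisfies $|\bar\phi|\le\Lambda n^{-1/2}$ w.o.p.

Put $\Lambda_1=\Lambda^{2C_1+9}$ and $\eta=\Lambda_1/(n\theta)$. In both regimes $n\theta^2\ge n^{\mathfrak a}$ for large $n$. For small $\delta$ we therefore have $2\eta\le n^{-1/2}$ and $3\Lambda n^{-1/2}\le\Lambda^{-7}\theta$. So Proposition 5.5 applies at $z=\gamma_je^u$ whenever $|u|\le3\Lambda n^{-1/2}$ and $\operatorname{Im}u\in\{\eta,2\eta\}$.

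We expand (5.11) around $z_0$, using (5.9) and Lemma 5.4. The second order Taylor remainder of $\Phi$ is $O(n\Lambda^2\cdot\Lambda^2/n)$. By Rosenthal's inequality, the centered sum changes by $O_\prec(\Lambda^3)$. Thus $Y(u)=\sum_k\arg(1-\widehat\lambda_ke^{-u}/\gamma_j)$ satisfies
$$Y(u)=\pi j+n\varrho\,(\bar\phi-\operatorname{Re}u)-n(1-\operatorname{Re}\mathbb Et_{z_0})\operatorname{Im}u+O_\prec(\Lambda_1).\tag{5.20}$$

For $\lambda\ge0$ let $\chi(u)=\arg(1-\lambda e^{-u})$. Then
$$\big|\pi\mathbf 1\{\lambda>1\}-2\chi(i\eta)+\chi(2i\eta)\big|\lesssim\frac{\eta^2\lambda}{(\lambda-1)^2+\eta^2}\lesssim\chi(i\eta)-\chi(\eta+i\eta).\tag{5.21}$$
The first inequality is trivial if $|\lambda-1|\le\eta$. Otherwise its left side is a second difference, and the second derivative of $\chi$ along the imaginary axis is at most $\lambda/(\lambda-1)^2$ in modulus. The second inequality holds because the derivative of $\chi$ in the real direction is $-\lambda\operatorname{Im}(e^u)/|e^u-\lambda|^2$.

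For real $u$, sum (5.21) over $\lambda=\widehat\lambda_ke^{-u}/\gamma_j$ and insert (5.20). The term with $\operatorname{Im}u$ cancels, and $n\varrho\eta\asymp\Lambda_1$. We obtain
$$\#\{k:\widehat\lambda_k>\gamma_je^u\}=j+\frac{n\varrho}\pi(\bar\phi-u)+O_\prec(\Lambda_1).$$
By a union bound this holds simultaneously for all $u\in n^{-1}\mathbb Z$ with $|u|\le2\Lambda n^{-1/2}$. Evaluating it at grid points next to $\bar\phi\pm\Lambda\eta$ shows that w.o.p. $|\log(\widehat\lambda_j/\gamma_j)-\bar\phi|\le2\Lambda\eta$. Exponentiating costs $O(\Lambda^2/n)$. The theorem follows for small $\delta$. ∎

*Proof of Theorem 2.5.* Part (i) is (5.10), combined with Lemma 5.4. For (ii), use the grid of the previous proof. W.o.p., (5.10) holds at all the points $z=\gamma_je^{u+i\eta}$, and one of them satisfies $|\widehat\lambda_j-z|\lesssim\eta\gamma_j$. At this point the spectral theorem gives
$$\langle\widehat e_j,v\rangle^2\lesssim\eta\gamma_j\operatorname{Im}\langle v,(\widehat\Sigma-z)^{-1}v\rangle\lesssim\eta\gamma_j\langle v,\operatorname{Im}M_zv\rangle.\tag{5.22}$$
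By Lemma 5.2, the right side is $O(\Lambda_1/(n\theta^2))$. ∎

## 6 Proofs of Section 3

*Proof of Theorem 3.2.* We use the previous results with $\mathfrak a/2$ and $\varepsilon/2$, and a small $\delta$. Let $j\in\mathcal I_n$ and $E\asymp\lambda_j$. Assumption 3.1 gives $r(E)\asymp j$ and $\mathcal R(E,\Delta)\lesssim1/\Delta+j\log n$. By Lemma 5.2,
$$\Theta(Ee^{i\eta})\lesssim(j/n)\log n,\qquad1/n\le\eta\le1.\tag{6.1}$$

*Location of $\gamma_j$.* Let $\Delta=C(j/n)\log n$ with $C$ large, and $z=Ee^{i\Delta}$. By (5.9) and (6.1),
$$\pi N(E)=\operatorname{Im}\Phi(z)+O(n\Delta^2)=\operatorname{Im}\ell_z(\Sigma-\widetilde B)+O(n\Delta^2).$$
The operator $\Sigma(\Sigma-z)^{-1}$ has norm at most $1/(2\|B\|)$ and trace norm $O(n\Delta)$. Integrating the differential of $\ell_z$ along the segment gives $\ell_z(\Sigma-\widetilde B)=\ell_z(\Sigma)+O(n\Delta^2)$. Finally,
$$|\arg(1-\lambda_k/z)-\pi\mathbf 1\{\lambda_k>E\}|\lesssim\Delta\lambda_k/|\lambda_k-z|.$$
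Hence $N(E)=\#\{k:\lambda_k>E\}+O(w_j\log^2n)$. As $w_j\log^2n=o(j)$, the first claim follows.

*A criterion for regularity.* Let $z=Ee^{i/n}$ and suppose that $\theta\ge n^{-\delta/3}j/n$. The Ward identity reads
$$T:=\operatorname{Im}\widetilde M=\widetilde M^*V[b]\widetilde M+\operatorname{Im}z\,\Sigma^{1/2}M^*M\Sigma^{1/2}.$$
By Lemma 5.2, the last term has trace $O(1)$. Let $\Pi$ be the spectral projection of $T$ onto $[0,\tau]$. Then $\theta\|\widetilde M\Pi\|^2\lesssim\tau$, and so
$$\operatorname{tr}T\Pi\lesssim\theta\|\widetilde M\Pi\|\,\|\widetilde M\|_{S_1}+1\lesssim\sqrt{\theta\tau}\,n\Theta+1.$$
Also $\operatorname{tr}T(1-\Pi)\le n\beta/\tau$, and the two traces add up to $n\theta$. Choosing $\tau=c\theta/\Theta^2$ gives $\beta\gtrsim\theta^2/\Theta^2$. By (6.1), $E$ satisfies (R1) with $\mathfrak a/2$ and $\delta$.

*The exceptional set.* Let $\kappa=\delta/3$ and $\mathcal E_n=\{j\in\mathcal I_n:\theta(\gamma_j)<n^{-\kappa}j/n\}$. For $j\in\mathcal E_n$ we claim that $\theta\le2n^{-\kappa}j/n$ on $[\gamma_{j+1},\gamma_j]$.

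A point $E$ violating this would be regular. By Lemma 5.4, $\theta\ge\theta(E)/2$ on the set $\{E':|\log(E'/E)|\le\Lambda^{-3}\theta(E)\}$. On each half of this set, $N$ changes by at least $cn\Lambda^{-3}\theta(E)^2>1$. So the set contains $\gamma_j$, a contradiction.

Consequently $1=N(\gamma_{j+1})-N(\gamma_j)\lesssim n^{-\kappa}j\log(\gamma_j/\gamma_{j+1})$ for $j\in\mathcal E_n$. Summing over $\mathcal E_n\cap[J,2J]$ and using $\gamma_j\asymp\lambda_j$ gives the bound on the cardinality. For $j\notin\mathcal E_n$, Theorems 2.4 and 2.5 give the expansion and the first bound on $\widehat e_j$.

*The Cauchy profile.* For $|k-j|\le w_j\log^3n$ the first bound suffices. Otherwise the point $z$ in (5.22) satisfies $|\lambda_k-z|\gtrsim\lambda_j|k-j|/j$. Two applications of the resolvent identity give
$$\langle e_k,M_ze_k\rangle=\frac1{\lambda_k-z}+\frac{\lambda_k\langle e_k,(B+B\widetilde MB)e_k\rangle}{(\lambda_k-z)^2}.$$
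The imaginary part is $O(\lambda_j\Theta^2\theta^{-1}|\lambda_k-z|^{-2})$. Thus (5.22) yields $\langle\widehat e_j,e_k\rangle^2\lesssim\Lambda_1(\Theta/\theta)^2w_j/(k-j)^2$, which proves the claim for small $\delta$. ∎

*Proof of Theorem 3.3.* Let $z=\gamma_je^{i/n}$, $\mu=\mathbb Eg_z$ and $1/p+1/p'=1$. Put $d=\mathbb E[(1-t_z)Z]$ and $B'=B-d$. By (3.1) and duality, $\|B'\|_{S_{p'}}\lesssim\|1-t_z\|_2\lesssim\Theta$. Also $|d|\lesssim\Theta$. As $Z$ is a limit of positive forms of mean one, it has bounded moments, and (5.2) gives $\operatorname{Im}d=\mathbb E[bZ]\asymp\theta$.

Let $P$ project onto the $e_k$ with $|1-\operatorname{Re}d-\gamma_j/\lambda_k|\le cj/n$, where $c$ is a small constant. Its rank $m$ is of order $cw_j$. By (5.6), $P=P(1-d-z\Sigma^{-1}-B')\widetilde M$. Take traces, and use Cauchy–Schwarz and $\|\widetilde M\|_{S_2}^2\lesssim n$. With constants independent of $c$, we get
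$$\sqrt c\,\frac jn\asymp\sqrt{\frac mn}\lesssim c\,\frac jn+\theta+\frac1n+m^{-1/p'}\Theta .$$
The last two terms are $o(j/n)$ by (6.1). For small $c$ it follows that $\theta\gtrsim j/n$, so $\mathcal E_n$ is empty.

(i) We have $\|\arg(1+g_z)-a\|_2+|\varrho-\theta|\lesssim\theta\Theta$. By (3.1) and interpolation between Schatten norms,
$$\|a-Z\theta\|_2\lesssim n^{-1}\|\operatorname{Im}\widetilde M\|_{S_p}\lesssim\theta w_j^{-1/p'}.$$
Hence $\|\phi_j-(Z-1)\|_2\lesssim\Theta+w_j^{-1/p'}$. By Rosenthal's inequality, the mean of $n$ centered IID variables $Y_k$ with bounded moments is $\prec\|Y_1\|_2n^{-1/2}+n^{-1}$. Now apply Theorem 3.2.

(ii) Here $\|g_z-\mu\|_2\lesssim n^{-1}\|\widetilde M\|_{S_2}\lesssim n^{-1/2}$, so $\|\phi_j\|_2\lesssim\sqrt n/j$. We conclude as in (i).

(iii) For $0\le u\le1$ let $G_u=((1-d)\Sigma-u\widetilde{B'}-z)^{-1}$, so that $G_1=M_z$. Since $\operatorname{Im}(d+uB')\gtrsim\theta$, the Ward identity gives $\|\widetilde G_u\|\lesssim n/j$. Also $\|\widetilde G_0\|_{S_1}\lesssim j\log n$ and $\widetilde G_u=\widetilde G_0(1+uB'\widetilde G_u)$. Hence $\|\widetilde G_u\|_{S_1}\lesssim j\log^2n$ and $\|\widetilde G_u\|_{S_p}\lesssim jw_j^{-1/p'}\log^2n$. Hölder's inequality and (3.1) now give
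$$\ell_z(n\mathcal S[t_z])=\ell_z((1-d)\Sigma)+o(w_j),\qquad n\mu=\operatorname{tr}\widetilde G_0+o(j),\qquad\|g_z-Z\mu\|_2=o(j/n).$$

Let $\zeta=-(1-d)/z$, so that $\pi-\arg\zeta\gtrsim j/n$. We use the standard integrals
$$\int_0^\infty\log(1+\zeta y^{-\alpha})\,dy=\frac{\pi\zeta^{1/\alpha}}{\sin(\pi/\alpha)}=\alpha\int_0^\infty\frac{\zeta\,dy}{y^\alpha+\zeta}.$$
The imaginary part of the first integrand is monotone and bounded. The second integrand has total variation $O(n/j)$. So the sums over $k$ that define $\operatorname{Im}\ell_z((1-d)\Sigma)$ and $(1-d)\operatorname{tr}\widetilde G_0$ differ from the corresponding integrals by $O(1)$ and $o(j)$, respectively. Since $\zeta^{1/\alpha}=e^{i\pi/\alpha}\gamma_j^{-1/\alpha}(1-d/\alpha+o(j/n))$, we obtain
$$\mu=\frac{\pi j}{\alpha n}\Big(\cot\frac\pi\alpha+i+o(1)\Big),\qquad\operatorname{Im}\ell_z((1-d)\Sigma)=\pi\gamma_j^{-1/\alpha}-n\operatorname{Im}(\mu d)+o(w_j).$$
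Moreover $d=\mu\,\mathbb EZ^2+o(j/n)$ and $\mathbb E[\log(1+g_z)-t_zg_z]=\frac12\mu^2\,\mathbb EZ^2+o(j^2/n^2)$. By (5.9),
$$\pi j=\operatorname{Im}\Phi(z)=\pi\gamma_j^{-1/\alpha}-\frac n2\,\mathbb E[Z^2]\operatorname{Im}\mu^2+o(w_j).$$
Solving for $\gamma_j$ completes the proof. ∎

## 7 Proofs of Section 4

*Proof of Corollary 4.1.* Assumption 3.1 gives
$$\sum_{k\ne j}\frac{\lambda_k}{|\lambda_k-\lambda_j|}\lesssim j\log(1+j),\qquad\sum_{k\neq j}\frac{\lambda_k\lambda_j}{(\lambda_k-\lambda_j)^2}\lesssim j^2.$$
Together with (A1) and Rosenthal's inequality, this verifies conditions (D1)–(D3) of [14] for $j\le n^{1/2-\mathfrak a}$, with exponent $\mathfrak a/2$. The eigenvalue expansion of [14] then states that the maximum over these $j$ of the remainder in (1.1) has $L^q$-norm $O(n^{1/q-1/2-\mathfrak a/2})$, for every $q$. Combining this with Theorem 3.2, we see that w.o.p. the statistic differs by at most $n^{-\mathfrak a/3}$ from
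$$\max_{j\in\mathcal J_n}\Big|n^{-1/2}\sum_{k=1}^n\phi_j(X_k)/\sigma_j\Big|.$$

The summands are IID vectors with at most $n$ coordinates, each with unit variance and bounded moments. For such vectors, [8, Proposition 2.1] gives a Gaussian approximation with error $O(n^{-c})$, uniformly over rectangles. By Nazarov's inequality [8, Lemma A.1], $\max_j|\zeta_j|$ falls into an interval of length $\epsilon$ with probability $O(\epsilon\sqrt{\log n})$. The claim follows. ∎
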